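\documentclass{svjour3}
\usepackage{amsmath,amssymb}
\newcommand{\bP}{{\bf P}}
\newcommand{\bk}{{\bf k}}
\newcommand{\cM}{{\cal M}}
\newcommand{\avg}{\int\frac{d\Omega_n}{4\pi}\,}
\newcommand{\be}{\begin{equation}}
\newcommand{\en}{\end{equation}}

\begin{document}

\title{Reconstructing scattering amplitudes from collisions of twisted particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Collisions of particles carrying orbital angular momentum (OAM) are sensitive to the autocorrelation function of the scattering amplitude and hence to its phase. We show that they determine the whole amplitude. For a standard class of normalizable twisted wave packets, and for any spins and any number of final particles, the final momentum distributions fix the plane wave amplitude up to a unitary transformation of the final spins that is independent of the initial direction. No other initial state can reduce this ambiguity. If there are $d$ unobserved final spin states, pure OAM values $m_1,m_2\ge0$ with $m_1+m_2\le d$ suffice. For amplitudes of full rank, the single choice $(m_1,m_2)=(1,0)$ with matched packets is enough. The inversion needs no paraxial expansion and no truncation of partial waves. In particular, all amplitudes of pseudoscalar meson photoproduction follow, up to one energy-dependent phase, without recoil polarimetry.
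\end{abstract}

\section{Introduction}

Photons and electrons can be prepared in twisted states, which carry a definite projection of orbital angular momentum (OAM) on the beam axis \cite{allen,electrons}. Efforts to bring such states to nuclear and particle physics are under way \cite{review}. It is therefore useful to know exactly how much their collisions can tell us about an interaction.

Ivanov \cite{source} found that the cross section for two coaxial Bessel beams contains the autocorrelation function of the plane wave amplitude, taken at two mirror-related initial configurations. This gives access to the angular variation of the overall phase \cite{phase,coulomb}. Karlovets \cite{karlovets} obtained the corresponding asymmetry for more general packets; at leading order in the momentum spread it is proportional to the derivative of the phase. Interference between initial momenta also affects spin observables \cite{spin,korchagin,liu}, and vortex nucleons have been proposed as partial wave filters \cite{filter}. Recently, Yang and Ivanov \cite{yang} worked out the process-independent features of collisions of normalizable Laguerre-Gaussian packets.

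These works compute event rates from an amplitude and identify sensitive observables. To our knowledge, they leave open whether the rates determine a general spin-dependent amplitude, and how many OAM values this takes. Here we answer both questions. We show that finitely many pure OAM states give the autocorrelation function for {\em every} pair of initial directions. This is all that can be learned from final momenta with any initial state.

The argument has three steps. Finite differences of the rates with respect to OAM isolate the interference between different OAM values, although no superposition of them is prepared. Each unit of OAM then acts as a Cauchy-Riemann derivative of a smoothed amplitude. Finally, finitely many scalar products of these derivatives fix the amplitude. The last step adapts the rigidity argument for holomorphic maps of Calabi \cite{calabi}, see also \cite{cowen}. Recovering a function from intensities seen through a moving window is the idea of ptychography \cite{ptycho}, and Gaussian and Hermite windows have been used to recover scalar signals on the line \cite{grohs}.

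\section{Describing twisted wave packets}

\subsection{Scalar case}

Let $k$ and $p$ be the initial four-momenta, $P=k+p$ and $s=P^2$. Transverse vectors are written in bold, and $k_\pm=k_x\pm ik_y$. We use the wave functions
\be
\psi_1(k)=k_+^{m_1}F_1(k)\,,\qquad \psi_2(p)=p_+^{m_2}F_2(p)\,,\qquad m_1,m_2\ge0\,,
\en
with both OAM values referred to the same direction $z$. The envelopes $F_i$ are known, continuous, rapidly decreasing and independent of $m_i$.

When the total three-momentum vanishes, $k=(E_1,q\vec n)$ and $p=(E_2,-q\vec n)$, where $\vec n$ is a unit vector and $E_i$ and $q>0$ are fixed by $s$. We denote the product $F_1F_2$ on this sphere by $f(\vec n)$. We call the pair of packets {\em exponential} if, after a constant rescaling,
\be
f(\vec n)=e^{cn_z}\,,\qquad c>0\,.\label{exp}
\en
The paraxial regime is $c\gg1$, but we allow any $c$.

Two standard families satisfy (\ref{exp}) exactly. The first consists of the covariant packets \cite{packets}
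\be
F_1=e^{-a_1\cdot k}\,,\qquad F_2=e^{-a_2\cdot p}\,,\qquad c=q(a_{1z}-a_{2z})\,,\label{cov}
\en
where $a_i$ are future timelike vectors in the $(t,z)$ plane with $a_{1z}>a_{2z}$. We call them {\em matched} if $a_1^0=a_2^0\equiv a^0$. Whenever $a_1-a_2$ is spacelike, a longitudinal boost leads to such a frame. The second family consists of the coaxial Laguerre-Gaussian packets of \cite{yang},
$$
F_i\propto\sqrt{E}\,\exp\left[-\sigma_{i\perp}^2\bk^2/2-\sigma_{iz}^2(k_z-\bar k_i)^2/2\right],\qquad \bar k_1>0>\bar k_2\,,
$$
with $\sigma_{1\perp}^2+\sigma_{2\perp}^2=\sigma_{1z}^2+\sigma_{2z}^2$. This condition cancels the term $n_z^2$ in the exponent. Other envelopes are considered in Section~\ref{sec-other}.

\subsection{Particles with spin}

For a particle with spin we multiply $\psi_i$ by $S_i(k)\chi_i$. Here $\chi_i$ is a constant polarization in a finite-dimensional representation $V_i$ of the Lorentz group, and $S_i(k)$ is a covariant map from $V_i$ onto the physical spin states. For a fermion, the component with helicity $\lambda$ is $\bar u_\lambda(k)\chi$, with a constant spinor $\chi$. For a photon it is $e^*_{\lambda\mu}k_\nu\chi^{\mu\nu}$, with a constant antisymmetric tensor. In the paraxial limit the six tensors give the two usual helicity modes and four modes with one or two extra units of winding. The label $m_i$ counts only the scalar factor. We assume that $\chi_1$ and $\chi_2$ can be chosen freely.

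Let $X$ be the set of final momenta, and let $d$ be the number of final spin states. We combine the plane wave helicity matrix $M$ with the spin factors into $\cM=M\,(S_1\otimes S_2)$. This is a matrix with $d$ rows acting on $V_1\otimes V_2$. Since the $S_i$ are onto, knowing $\cM$ is the same as knowing $M$. Lorentz invariance reads
\be
\cM(\Lambda k,\Lambda p;\Lambda X)\,D(\Lambda)=U(\Lambda,X)\,\cM(k,p;X)\,,\label{lorentz}
\en
where $D=D_1\otimes D_2$ and $U$ is the unitary Wigner rotation of the final spins.

From now on we fix a final configuration $X_0$ with zero total three-momentum and write $\cM(\vec n)$ for the amplitude leading to it. We assume only that $\cM(\vec n)$ is integrable over the sphere and is not zero; a Coulomb singularity must thus be screened. As usual, we count the scattered wave alone and leave out its interference with the unscattered beam.

\section{Double-twisted event rates}

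Consider the final momenta $X=\Lambda X_0$ with $\Lambda=\Lambda_\bP R^{-1}$. Here $R$ is a rotation, and $\Lambda_\bP$ is the transverse boost that produces the total transverse momentum $\bP$. Varying $R$ and $\bP$ means selecting different events with the same beams. The initial momenta that contribute are $k=\Lambda_\bP(E_1,q\vec n)$ and $p=P-k$. Define
\be
A_{m_1m_2}=\avg k_+^{m_1}p_+^{m_2}F_1(k)F_2(p)\,\cM(R\vec n)\,,\qquad
w_{m_1m_2}=A_{m_1m_2}^\dagger A_{m_1m_2}\,.\label{A}
\en
By (\ref{lorentz}), the probability summed over final spins is
\be
dW=\frac{q^2}{16\pi^2s}\,\frac{\chi^\dagger w_{m_1m_2}\chi}{\cal N}\prod_{f\in X}\frac{d^3p_f}{(2\pi)^32E_f}\,,\qquad
\chi=D(\Lambda)^{-1}(\chi_1\otimes\chi_2)\,,
\en
where ${\cal N}$ is the squared norm of the initial state. Projectors on product vectors span all hermitian matrices on $V_1\otimes V_2$. The whole matrix $w_{m_1m_2}(\bP,R)$ is therefore measurable, and we refer to it as the rate.

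Squaring the wave packet integral shows that the rate for {\em any} initial state, even a mixed or entangled one, is a linear functional of the autocorrelation function
\be
K(\vec n',\vec n)=\cM^\dagger(\vec n')\,\cM(\vec n)\,,\label{K}
\en
as in the general formalism of \cite{kotkin,karlovets}. Two families of vectors have the same scalar products exactly when a unitary matrix maps one to the other. Thus $K$ fixes the amplitude up to
\be
\cM(\vec n)\to U_0\,\cM(\vec n)\,,\qquad U_0\in U(d)\ \mbox{independent of }\vec n\,,\label{amb}
\en
and no choice of initial state can remove this freedom. The matrix $U_0$ may depend on $X_0$, that is, on $s$ and the other invariants of the final momenta.

We now extract from the rates the scalar products of the moments
\be
B_j(R)=\avg n_+^j\,f(\vec n)\,\cM(R\vec n)\,.\label{B}
\en
Write $w_{m_1m_2}$ as a double integral over $\vec n'$ and $\vec n$. The OAM values enter only through the factor $(k'_-k_+)^{m_1}(p'_-p_+)^{m_2}$. Since $k+p=k'+p'=P$,
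$$
k'_-k_+-p'_-p_+=P_+k'_-+P_-k_+-\bP^2\,.
$$
For $h=i-j\ge0$, the binomial theorem then shows that $\sum_t(-1)^t\binom ht w_{i-t,\,t}$ is the same double integral with the factor
$$
|\bP|^h\,(k'_-k_+)^j\left(e^{i\phi_P}k'_-+e^{-i\phi_P}k_+-|\bP|\right)^h .
$$
As $|\bP|\to0$, we have $k_+\to qn_+$ and $F_1F_2\to f$ uniformly, so after division by $|\bP|^h$ the limit can be taken under the integral. The coefficient of $e^{ih\phi_P}$ in the limiting factor is $q^{i+j}(n'_-)^in_+^j$. Hence
\be
B_i^\dagger B_j=\lim_{|\bP|\to0}\frac{1}{q^{i+j}|\bP|^{h}}\int\frac{d\phi_P}{2\pi}\,e^{-ih\phi_P}\sum_{t=0}^h(-1)^t\binom ht\,w_{i-t,\,t}\,.\label{gram}
\en
The products with $i<j$ follow by hermitian conjugation. For any envelopes, the rates with $m_1+m_2\le N$ thus give all $B_i^\dagger B_j$ with $i,j\le N$.

For matched packets no limit is needed. In this case $F_1F_2=e^{-a^0(P^0-\sqrt s)}f(\vec n)$ for all $\bP$, and the boost gives
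\be
k_+=\frac{qn_++2E_1\zeta+q\zeta^2n_-}{1-|\zeta|^2}\,,\qquad \zeta=\frac{P_+}{P^0+\sqrt s}\,.\label{boost}
\en
The same formula gives $p_+$ after $q\to-q$ and $E_1\to E_2$. Each rate is then a known function times a polynomial in $\zeta$ and $\bar\zeta$. In particular,
\be
e^{a^0(P^0-\sqrt s)}(1-|\zeta|^2)\,A_{10}=qB_1+2E_1\zeta B_0+q\zeta^2B_{-1}\,,\label{single}
\en
where $B_{-1}$ is $B_1$ with $n_-$ in place of $n_+$. In the square of (\ref{single}), the coefficients of $1$, $\bar\zeta$ and $\bar\zeta\zeta$ are $q^2B_1^\dagger B_1$, $2qE_1B_0^\dagger B_1$ and $4E_1^2B_0^\dagger B_0$. The single rate $w_{10}$, on any open set of $\bP$, therefore gives all the products needed for $N=1$.

\section{Reconstructing the amplitude}

\subsection{Exponential packets}\label{sec-main}

Assume (\ref{exp}) and introduce the smoothed amplitude
\be
u(\vec\nu)=\avg e^{c\,\vec\nu\cdot\vec n}\,\cM(\vec n)\,,\qquad |\vec\nu|=1\,.\label{u}
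\en
It is real-analytic on the sphere even if $\cM$ is not. The expansion $e^{cx}=\sum_l(2l+1)i_l(c)P_l(x)$ relates the coefficients of spherical harmonics:
\be
u_{l\mu}=i_l(c)\,\cM_{l\mu}\,.\label{deconv}
\en
The modified spherical Bessel functions $i_l(c)$ are positive, so the smoothing loses no information.

Parametrize the sphere by a stereographic coordinate $\xi$, and define
$$
\vec\nu=\frac{\left(\xi+\bar\xi,\ -i(\xi-\bar\xi),\ 1-|\xi|^2\right)}{1+|\xi|^2}\,,\quad
\vec e=\left(1-\xi^2,\ i(1+\xi^2),\ -2\xi\right),\quad
\nabla=(1+|\xi|^2)^2\,\bar\partial\,,
$$
with $\bar\partial=\partial/\partial\bar\xi$. Direct calculation gives
$$
\nabla\vec\nu=\vec e\,,\qquad\nabla\vec e=0\,,\qquad \vec e\cdot\vec e=\vec e\cdot\vec\nu=0\,,\qquad \vec e^{\,*}\cdot\vec e=2(1+|\xi|^2)^2\,.
$$
So there is a rotation $R_\xi$ that takes $\hat z$ to $\vec\nu$ and $\hat x+i\hat y$ to $\vec e/(1+|\xi|^2)$. Each application of $\nabla$ to (\ref{u}) inserts a factor $c\,\vec e\cdot\vec n$, and therefore
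\be
\nabla^ju=c^j(1+|\xi|^2)^j\,B_j(R_\xi)\,.\label{deriv}
\en
By (\ref{gram}), the rates with $m_1+m_2\le N$ determine
\be
G_{ij}(\xi)=(\nabla^iu)^\dagger\,\nabla^ju\,,\qquad 0\le i,j\le N\,.
\en

Let $r\ge1$ be the largest rank of $u$ on the sphere. It is measurable, being also the largest rank of $G_{00}$. We take $N=d-r+1$ and construct $K$ from the $G_{ij}$.

First, let $r_j$ be the largest rank, over all $\xi$, of the block matrix $J_j=(u,\nabla u,\dots,\nabla^ju)$. Since $r=r_0\le r_1\le\dots\le d$, there is a $j\le d-r$ with $r_{j+1}=r_j$. Choose $r_j$ columns of $J_j$ that are independent at some point $\xi_0$, and hence on a disc around it. Call the matrix they form $Y$. These choices can be made from the matrix $J_{j+1}^\dagger J_{j+1}$, which is known because $j+1\le N$. On the disc the columns of $Y$ span all columns of $J_{j+1}$, including those of $u$ and of $\nabla Y$. Thus
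\be
u=YC\,,\quad\bar\partial Y=Y\Gamma\,,\qquad
C=(Y^\dagger Y)^{-1}Y^\dagger u\,,\quad \Gamma=(Y^\dagger Y)^{-1}Y^\dagger\bar\partial Y\,.\label{closure}
\en
The matrices $Y^\dagger Y$, $C$ and $\Gamma$ are built from entries of the $G_{ij}$. They are known and real-analytic.

Second, solve $\bar\partial g=-\Gamma g$ near $\xi_0$. Since $\Gamma$ is a convergent power series, we may treat $\xi$ and $\bar\xi$ as independent. The equation is then a linear ordinary differential equation in $\bar\xi$ with parameter $\xi$. Its solution with $g=1$ at $\bar\xi=\bar\xi_0$ is analytic and invertible. By (\ref{closure}), $Z=Yg$ obeys $\bar\partial Z=0$, so $Z=\sum_aZ_a(\xi-\xi_0)^a$. It follows that
\be
g^\dagger(Y^\dagger Y)\,g=\sum_{a,b\ge0}Z_a^\dagger Z_b\,(\bar\xi-\bar\xi_0)^a(\xi-\xi_0)^b\,.\label{polar}
\en
The left side is known. Its Taylor coefficients give every $Z_a^\dagger Z_b$, and hence $Z^\dagger(\xi')Z(\xi)$ at two {\em different} points.

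Third, $u=Zg^{-1}C$, so $u^\dagger(\vec\nu')u(\vec\nu)$ is known when both points lie near $\xi_0$. This function is real-analytic on the connected manifold $S^2\times S^2$, so it is determined everywhere. Expanding it in spherical harmonics and using (\ref{deconv}), we obtain
\be
\cM_{l'\mu'}^\dagger\cM_{l\mu}=\frac{u_{l'\mu'}^\dagger u_{l\mu}}{i_{l'}(c)\,i_l(c)}\,.
\en
These are the harmonic coefficients of $K$. We have proved the main result of this paper.

\medskip\noindent
{\bf Theorem.} {\em For exponential packets of any width, the rates with $m_1+m_2\le d-r+1$ determine $K(\vec n',\vec n)$ for all pairs of directions. They fix the plane wave amplitude up to the transformation (\ref{amb}), and they predict the spin-summed rate for every other initial state. In particular, $m_1+m_2\le d$ always suffices. If $r=d$ and the packets are matched, the rate with $(m_1,m_2)=(1,0)$ alone suffices.}
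\medskip

The condition $r=d$ is automatic for spinless final particles. More generally, suppose that $\cM$ is continuous and has rank $d$ at some direction. At that direction $u/i_0(c)\to\cM$ as $c\to\infty$, and the minors of $u$ are entire in $c$. Hence $r=d$ for all $c$ outside a discrete set.

In this case the inversion is simpler. Wherever $u$ has rank $d$, we have $uG_{00}^+u^\dagger=1$, where $G_{00}^+$ is the pseudoinverse. Together with $\partial G_{00}=(\bar\partial u)^\dagger u+u^\dagger\partial u$, this gives
\be
\bar\partial u=u\,\frac{G_{00}^+G_{01}}{(1+|\xi|^2)^2}\,,\qquad
\partial u=u\,G_{00}^+\left[\partial G_{00}-\frac{G_{10}}{(1+|\xi|^2)^2}\right].\label{transport}
\en
One factorizes $G_{00}=u^\dagger u$ at one point and integrates these linear equations along any path on which the rank stays $d$.

\subsection{How much OAM is necessary}

For spinless particles and real envelopes, (\ref{A}) shows that $\cM$ and $\cM^*$ give the same $w_{00}$. Coaxial untwisted packets of this kind cannot fix even the sign of the phase variation. The value $N=1$ in the theorem is therefore optimal for $d=1$.

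Moreover, for the packets (\ref{cov}) no fixed $N$ works for all $d$. Take spinless initial particles and an $X_0$ with no rotational symmetry, so that (\ref{lorentz}) does not restrict $\cM(\vec n)$. Let $\cM$ contain only harmonics with $l\le L$. In any frame $k$ and $p$ are affine functions of $\vec n$. Every rate with $m_1+m_2\le N$, at any total momentum, is then a linear combination of values of the finitely many functions
$$
(\partial^\alpha\Phi)^\dagger\,\partial^\beta\Phi\,,\quad|\alpha|,|\beta|\le N\,,\qquad
\Phi(\vec v)=\avg e^{\vec v\cdot\vec n}\cM(\vec n)\,,\quad\vec v\in\mathbb R^3\,.
$$
Each $\partial^\beta\Phi$ is a combination of derivatives of $\sinh v/v$, with $v=|\vec v|$, of order at most $T=L+N$. By induction these have the form $v^{-2T-1}(e^vQ_++e^{-v}Q_-)$, where $Q_\pm$ are polynomials in $\vec v$ and $v$ of degree at most $2T$. Since $v^2$ is a polynomial in $\vec v$, the products lie in a space of dimension $O(L^3)$ at fixed $N$.

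The rates thus impose $O(L^3)$ linear conditions on the $(L+1)^4$ real parameters of the hermitian matrix $\cM^\dagger_{l'\mu'}\cM_{l\mu}$. For large $L$, some non-zero hermitian matrix gives zero in all of them. Write it as a difference of two positive definite matrices. These are the Gram matrices of two amplitudes with $d=(L+1)^2$ that have identical rates and different $K$. The required OAM is therefore unbounded as $d$ grows, although we do not claim that the growth must be linear.

\subsection{Other envelopes and non-zero impact parameter}\label{sec-other}

Condition (\ref{exp}) can be dropped if $\cM$ is known to contain only harmonics with $l\le L$, as in a truncated partial wave analysis. Let $f=f(n_z)\ge0$ be any axially symmetric envelope that is not identically zero, and let $K_{l'l}$ be the block of $K$ with degrees $l'$ and $l$.

The function $n_+^jf$ contains only harmonics with $l\ge j$. Its component with $l=j$ is $\tau_jn_+^j$, where
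$$
\tau_j=\frac{\int d\Omega_n\,|n_+|^{2j}f}{\int d\Omega_n\,|n_+|^{2j}}>0\,.
$$
So $B_i^\dagger B_j$ involves only blocks with $l'\ge i$ and $l\ge j$. At $R=R_\xi$ the block $K_{ij}$ contributes
$$
\frac{\tau_i\tau_j}{(1+|\xi|^2)^{i+j}}\int\frac{d\Omega_{n'}}{4\pi}\avg(\vec e^{\,*}\cdot\vec n')^i\,(\vec e\cdot\vec n)^j\,K_{ij}(\vec n',\vec n)\,.
$$
Now $(\vec e\cdot\vec n)^j=(n_+-2\xi n_z-\xi^2n_-)^j$ is the standard generating function of spherical harmonics: its $2j+1$ coefficients are non-zero multiples of the $Y_{j\mu}$. The double integral is thus a polynomial in $\bar\xi$ and $\xi$ whose coefficients give all entries of $K_{ij}$. Starting from $i=j=L$ and lowering $i+j$, we recover every block.

A known impact parameter $b$ along $x$ multiplies $f$ by $e^{-iqbn_x}$, and (\ref{gram}) remains valid. The linear map ${\cal T}_b$ from the finite-dimensional space of kernels to the functions $B_i^\dagger B_j$ of $R$ depends analytically on $b$. We have just shown that it is injective at $b=0$. Hence the analytic function $\det{\cal T}_b^\dagger{\cal T}_b$ has only isolated zeros. We conclude that {\em among amplitudes with $l\le L$, the rates with $m_1+m_2\le L$ determine $K$ linearly, for any $d$, any such envelope, and all impact parameters outside a discrete set.}

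\section{Two-body final states}

\subsection{Partial waves of spinless scattering}

Take spinless particles and matched packets with $(m_1,m_2)=(1,0)$. Write $M=\sum_l(2l+1)M_lP_l$, so that
$$
u(\theta)=\sum_l(2l+1)\,i_l(c)\,M_l\,P_l(\cos\theta)\equiv|u|\,e^{i\alpha(\theta)}\,.
$$
Here $\theta$ is the polar angle of an outgoing particle in the rest frame of the pair. Choose the $x$ axis along $\bP$ and let $\varphi$ be the azimuth of that particle. Then $B_0=u$, and differentiating (\ref{u}) gives $B_{\pm1}=-e^{\pm i\varphi}u'(\theta)/c$.

Let $w_\pm$ denote $e^{2a^0(P^0-\sqrt s)}w_{10}$ at $\varphi=\pm\pi/2$. From (\ref{single}),
\be
w_\pm=|xu\mp iyu'|^2=x^2|u|^2+y^2|u'|^2\pm2xy\,|u|^2\alpha'\,,\qquad
x=\frac{E_1|\bP|}{\sqrt s}\,,\quad y=\frac qc\,.\label{wpm}
\en
The mean of $w_+$ and $w_-$ is linear in $x^2$ with slope $|u|^2$, so two values of $|\bP|$ give $|u|$. The difference gives $\alpha'$. If $u$ has no zeros, every partial wave follows in closed form:
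\be
M_l=\frac{e^{i\alpha(0)}}{2\,i_l(c)}\int_0^\pi d\theta\,\sin\theta\,P_l(\cos\theta)\,|u(\theta)|\,
\exp\left(i\int_0^\theta d\theta'\,\frac{w_+-w_-}{4xy\,|u|^2}\right).\label{pw}
\en
If $u$ has zeros, the theorem still gives uniqueness up to one phase.

The last term of (\ref{wpm}) is the counterpart of the asymmetries of \cite{phase,karlovets}. Expressed through the phase of $u$, it has no higher-order corrections. The whole effect of the packet width is then removed by the factors $i_l(c)$.

This division is harmless for low partial waves. We have $P_l(t)\ge1-l(l+1)(1-t)/2$ on $[-1,1]$, and the mean of $1-t$ with weight $e^{ct}$ is $1-\coth c+1/c\le1/c$. Hence
\be
1-\frac{l(l+1)}{2c}\le\frac{i_l(c)}{i_0(c)}\le1\,.
\en
For $l(l+1)\le c$, the division amplifies errors by at most a factor of two relative to $l=0$.

\subsection{Final helicities without polarimetry}

Now allow arbitrary spins, and let $X_0$ consist of two particles moving along $\pm z$ with helicities $\lambda_3$ and $\lambda_4$. A rotation $R_\varphi$ about $z$ leaves $X_0$ unchanged and acts on the final spins as $e^{-i\lambda\varphi}$, with $\lambda=\lambda_3-\lambda_4$. Let $\cM_\lambda$ consist of the rows of $\cM$ with a given $\lambda$. Then (\ref{lorentz}) gives
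\be
K(\vec n',R_\varphi\vec n)\,D(R_\varphi)=\sum_\lambda e^{-i\lambda\varphi}\,\cM_\lambda^\dagger(\vec n')\,\cM_\lambda(\vec n)\,.\label{hel}
\en
The left side is known by the theorem, and a finite Fourier analysis separates the terms on the right.

Three consequences follow. First, setting $\vec n'=\vec n$ gives the plane wave cross section for each $\lambda$, although no final spin is observed. Second, if one final particle is spinless, each $\cM_\lambda$ is a single row and is determined up to a constant phase. Third, suppose also that the other particle has spin $1/2$, that parity is conserved, and that the intrinsic parities are known. Reflection in the $(x,z)$ plane then expresses one row through the other, so their two phases cannot be changed independently.

For $\pi N\to\pi N$, $\gamma N\to\pi N$ and $\gamma p\to K^+\Lambda$ we have $d=2$. Therefore {\em polarized twisted beams with $m_1+m_2\le2$ determine all helicity amplitudes at all angles, up to one phase per energy, without any measurement of recoil polarization.} By comparison, the complete plane wave photoproduction experiment needs recoil observables and leaves a phase undetermined at every angle \cite{chiang}. That ambiguity is usually handled by truncating the partial wave series \cite{tiator}, which is not needed here.

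\section{Conclusions}

We have shown that double-twisted collisions measure the entire autocorrelation function of the amplitude. With exponential packets and $d$ unobserved final spin states, OAM values with $m_1+m_2\le d$ give everything that final momentum distributions can reveal. For amplitudes of full rank, one unit of OAM in one of two matched packets is enough. In two-body reactions this yields the partial waves and the final helicity structure without polarimetry. For terminating partial wave series, completeness extends to general axially symmetric non-negative envelopes and almost all impact parameters.

These are statements about exactly known rates, and they do not ease the experimental requirements. The total momentum must be resolved within the momentum width of the packets. For narrow packets the typical asymmetry in (\ref{wpm}) is of order $\alpha'/\sqrt c$, as small as in earlier estimates \cite{phase,karlovets}. The general construction of Section~\ref{sec-main} uses analytic continuation, and we have not bounded its sensitivity to noise. Formulas (\ref{transport}) and (\ref{pw}) avoid that step and are the natural starting point for a study with finite statistics.

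\end{document}
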